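\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\ot}{\otimes}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SAut}{\mathrm{SAut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\tr}{\mathrm{tr}}

\title{\bf Classification of Finite-Dimensional Triangular Hopf Algebras in Arbitrary Characteristic}
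\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Over $\mathbb C$, finite-dimensional triangular Hopf algebras are well understood. Building on [AEG, EG1], Etingof and Gelaki [EG2] parameterized by septuples of group-theoretical data those which have the Chevalley property, i.e.\ whose semisimple modules are closed under tensor product. They then deduced from Deligne's theorem [De] that this property is automatic in characteristic $0$ [EG3]. In characteristic $p>0$ two difficulties appear. First, the Chevalley property is a real restriction: it fails for the group algebra of $SL_2(\mathbb F_p)$. Second, for $p=2$ supergroups must be replaced by group schemes in a nonsemisimple symmetric category [EG5]. The cosemisimple and semisimple cases were settled in [AEGN] and [EOV]. Triangular Hopf algebras with the Chevalley property were shown in [EG4, EG5] to be twists of ones with $R$-matrix of rank $\le2$, and for $p\ne2$ they were parameterized by Gelaki [G2], extending [G1].

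Here we remove the restrictions on both the Hopf algebra and the characteristic. Theorem \ref{main} parameterizes \emph{all} finite-dimensional triangular Hopf algebras over \emph{any} algebraically closed field by quadruples of group-theoretical data, and determines all isomorphisms between them. This yields a classification over every perfect field (Theorem \ref{perfect}). As an application, we prove that in characteristic $p$ the fourth power of the antipode has $p$-power order (Theorem \ref{antipode}); this replaces the identity $S^4=\id$, valid in characteristic $0$. We also show that the rigidity of minimal triangular Hopf algebras, observed in [EG2] over $\mathbb C$, fails in characteristic $2$.

The essential outside input is the finite case of the Benson--Etingof--Ostrik conjecture, proved in 2026 by Coulembier and Flake [CF] and by OpenAI [O]. It enters only through Proposition \ref{exist}, a quick consequence for which we claim no credit. The reduction to the minimal part follows [EG2], and the passage from twists to algebras goes back to Movshev [Mo]. For odd $p$ our parameterization is a variant of the one in [G2], although we do not use that paper. To our knowledge, the parameterization for $p=2$ is new even under the Chevalley property, and so are Theorems \ref{antipode} and \ref{perfect}. As in the earlier classifications, we reduce the problem to group theory but do not list the projective representations that occur. We do not classify forms over imperfect fields.

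\section{The main theorem}

In this section $k$ is an algebraically closed field of characteristic $p\ge0$, and all algebras and modules are finite-dimensional.

A twist for a Hopf algebra $K$ is an invertible $J\in K\ot K$, sent to $1$ by the counit in either factor, such that
$$(J\ot1)(\Delta\ot\id)(J)=(1\ot J)(\id\ot\Delta)(J).$$
The Hopf algebra $K^J$ has coproduct $J\Delta(\cdot)J^{-1}$, and a triangular structure $R$ on $K$ gives the triangular structure $R^J:=J_{21}RJ^{-1}$ on $K^J$. (Our $J$ is the inverse of that in [EG2].) The identity on modules is a symmetric tensor equivalence $\Rep(K^J,R^J)\cong\Rep(K,R)$.

For a triangular Hopf algebra $(A,R)$, the map
$$\rho:A^*\to A,\qquad \rho(f):=(f\ot\id)(R),$$
is an algebra homomorphism and a coalgebra antihomomorphism. Its image $A_m$, the minimal part, is the smallest Hopf subalgebra with $R\in A_m\ot A_m$ [R]. One calls $A$ minimal if $A_m=A$.

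Let $\Pi$ be the following $2$-dimensional minimal triangular Hopf algebra, with basis $1,z$:
$$
\begin{array}{llll}
p\ne2:& z^2=1,& z\ \text{grouplike},& R_z=\frac12(1\ot1+1\ot z+z\ot1-z\ot z);\\[3pt]
p=2:& z^2=0,& z\ \text{primitive},& R_z=1\ot1+z\ot z.
\end{array}
$$
Put $\cD:=\Rep(\Pi,R_z)$. Thus $\cD=\sVec$ if $p\ne2$, and $\cD=\Ver_4^+$ if $p=2$. If a Hopf algebra map sends $z$ to $e$, we write $R_e$ for the image of $R_z$. Note that $R_e$ determines $e$.

A finite group scheme $G$ in $\cD$ is given by its group algebra $kG$, a cocommutative Hopf algebra in $\cD$; we put $|G|:=\dim kG$. A \emph{parity element} for $G$ is an element $e\in kG$ such that
\begin{itemize}
\item for $p\ne2$: $e$ is grouplike, $e^2=1$, and $z\cdot a=eae$ for all $a\in kG$;
\item for $p=2$: $e$ is primitive, $e^2=0$, and $z\cdot a=ea-ae$ for all $a\in kG$.
\end{itemize}
We call $e$ trivial if $e=1$, respectively $e=0$.

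\begin{Definition}
A \emph{triangular quadruple} $(G,H,B,e)$ consists of a finite group scheme $G$ in $\cD$, a parity element $e$ for $G$, a closed subgroup scheme $H\subset G$ with $e\in kH$, and a simple algebra $B$ in $\cD$ of dimension $|H|$, on which $H$ acts irreducibly by algebra automorphisms, with $e$ acting as $z$.
\end{Definition}

Here \emph{simple} means that $0$ and $B$ are the only $\Pi$-stable two-sided ideals, and \emph{irreducibly} means that they are the only $H$-stable left ideals. By Proposition \ref{simple} below, $B$ is either $\End(V)$ with $V\in\cD$, or the ``queer'' algebra $M_n(k)\ot\Pi^*$. So $B$ should be viewed as an irreducible projective representation of $H$. If $e$ is trivial, then $G$ is an ordinary group scheme, and $B$ is exactly an irreducible projective representation $V$ of $H$ of dimension $|H|^{1/2}$.

An isomorphism of quadruples is a compatible pair of isomorphisms $G_1\to G_2$, $B_1\to B_2$ matching $H_1$ with $H_2$ and $e_1$ with $e_2$. Every $h\in H(k)$ defines an \emph{inner} automorphism, acting by conjugation on $G$ and by the given action on $B$.

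We now attach a triangular Hopf algebra to a quadruple $\cS=(G,H,B,e)$. Let $L$ be the algebra $kG$ with the modified coproduct
$$\Delta(a):=\sum a_1R^{(2)}\ot \Ad(R^{(1)})(a_2),$$
where $\sum a_1\ot a_2$ is the coproduct of $kG$, $R_e=\sum R^{(1)}\ot R^{(2)}$, and $\Ad$ denotes the adjoint action. Then $(L,R_e)$ is an ordinary triangular Hopf algebra, and its modules are the representations of $G$ in $\cD$ on which $e$ acts as $z$. It is standard that every triangular Hopf algebra with $R$-matrix of the form $R_e$ comes in this way from a unique pair $(G,e)$. The inverse construction is Majid's transmutation [Maj]; see also [AEG, Theorem 3.3.1] and [EG5]. Under this dictionary, $H$ is a Hopf subalgebra $K\subset L$ containing $e$, $H(k)$ is the group of grouplike elements of $K$, and $B$ is a $K$-module algebra.

Let $K$ act on $K^*$ by $(af)(y)=f(ya)$. For a twist $J$ of $K$, let $B_J$ be the $K$-module algebra $K^*$ with product
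\begin{equation}\label{star}
(f*h)(y):=\langle f\ot h,\,J\Delta(y)\rangle .
\end{equation}
It corresponds to the dual algebra $(K^J)^*$ under $\Rep(K^J)\cong\Rep(K)$. By Proposition \ref{galois} below, we can choose $J$ and an identification $B=B_J$. We set
$$A(\cS):=(L^J,R_e^J).$$

\begin{Theorem}\label{main}
Let $k$ be any algebraically closed field.
\begin{enumerate}
\item The map $\cS\mapsto A(\cS)$ induces a bijection from the isomorphism classes of triangular quadruples over $k$ to the isomorphism classes of finite-dimensional triangular Hopf algebras over $k$.
\item Every isomorphism $A(\cS_1)\to A(\cS_2)$ is induced by an isomorphism $\cS_1\to\cS_2$, unique up to an inner automorphism. In particular, $\Aut(A(\cS))=\Aut(\cS)/H(k)$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Over $\mathbb C$, the septuple $(G',W,H',Y,B',V,u)$ of [EG2] corresponds to the quadruple with $G=G'\ltimes W$, $H=\langle H',u\rangle\ltimes Y$ and $e=u$, whose algebra $B$ comes from the twist determined by $B'$ and $V$. In general, $A(\cS)$ has the Chevalley property if and only if $L$ does, since their module categories are tensor equivalent.
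\end{Remark}

We prepare the proof with five propositions. The first is a version of a standard fact on Hopf--Galois objects.

\begin{Proposition}\label{galois}
Let $K$ be a Hopf algebra.
\begin{enumerate}
\item A $K$-module algebra $B$ is isomorphic to some $B_J$ if and only if $\dim B=\dim K$ and its only $K$-stable left ideals are $0$ and $B$. In this case the smash product $B\#K$ is $\End(B)$.
\item The isomorphisms $B_J\to B_{J'}$ are the maps $f\mapsto f(x\,\cdot)$, where $x\in K^\times$ satisfies $J=(x\ot x)J'\Delta(x)^{-1}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
1. Since $J$ is invertible, a $K$-stable left ideal of $B_J$ is also a left ideal of $(K^J)^*$. It is thus a Hopf submodule of $(K^J)^*$, so it is $0$ or everything.

Conversely, let $B$ satisfy the two conditions. Then $B$ is a simple $B\#K$-module, so $B\#K=\End(B)$ by Burnside's theorem and a dimension count. As a left $K$-module, $B\#K$ is free, while $\End(B)\cong B^{\dim B}$. By the Krull--Schmidt theorem, $B\cong K\cong K^*$. Identify $B$ with $K^*$ so that its unit, which is invariant, is the counit. Define $J$ by $\langle f\ot h,J\rangle=(f*h)(1)$, where $*$ is the product of $B$. Then $K$-linearity of the product gives (\ref{star}), and associativity and unitality give the twist identities.

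It remains to show that $J$ is invertible. Let $\sum f_i\ot h_i$ vanish on $J(K\ot K)$, with the $f_i$ linearly independent. Then $\sum(af_i)*h_i=0$ for all $a\in K$. Hence $\sum\varphi(f_i)*h_i=0$ for all $\varphi\in B\#K=\End(B)$, so all $h_i$ vanish. Thus $J(K\ot K)=K\ot K$.

2. The $K$-linear automorphisms of $K^*$ are the maps $f\mapsto f(x\,\cdot)$, $x\in K^\times$. By (\ref{star}), such a map is multiplicative exactly when $J\Delta(x)=(x\ot x)J'$.
\end{proof}

Let $B$ be a module algebra over a triangular Hopf algebra, with multiplication $m$, and let $c$ be the braiding. One calls $B$ \emph{Azumaya} if the map
$$\Phi:B\ot B\to\End(B),\qquad \Phi(f\ot g)(h):=f\cdot mc(g\ot h),$$
is bijective. This property is preserved and reflected by symmetric tensor functors. The next result is due to Carnovale [C, Corollary 2.7]; we include a proof because we will need formula (\ref{mc}).

\begin{Proposition}\label{azumaya}
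A triangular Hopf algebra $(A,R)$ is minimal if and only if $A^*$ is Azumaya in $\Rep(A,R)$.
\end{Proposition}

\begin{proof}
Write $(h\leftharpoonup a)(y):=h(ay)$. We have
$$mc(g\ot h)(y)=\langle g\ot h,\Delta^{op}(y)R\rangle=\langle g\ot h,R\Delta(y)\rangle,$$
that is,
\begin{equation}\label{mc}
mc(g\ot h)=\sum g_2\cdot(h\leftharpoonup\rho(g_1)).
\end{equation}
So $\Phi=\Theta\circ(\id\ot\rho)\circ\Psi$, where $\Psi(f\ot g)=\sum fg_2\ot g_1$ and $\Theta(f\ot a)(h)=f\cdot(h\leftharpoonup a)$. The map $\Psi$ has inverse $f\ot g\mapsto\sum fS^{-1}(g_2)\ot g_1$. Under $A^*\ot A=\End(A^*)$, the map $\Theta$ is convolution with the identity, so it is invertible too. Hence $\Phi$ is bijective if and only if $\rho$ is.
\end{proof}

The following description of simple algebras is classical; it goes back to Wall [W] for $p\ne2$ and to Block [Bl] for $p=2$.

\begin{Proposition}\label{simple}
For a nonzero algebra $B$ in $\cD$, the following are equivalent:
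\begin{enumerate}
\item[(a)] $B$ is Azumaya;
\item[(b)] $B$ is simple;
\item[(c)] $B\cong\End(V)$ with $V\in\cD$, or $B\cong M_n(k)\ot\Pi^*$ with $\Pi$ acting trivially on $M_n(k)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a)$\Rightarrow$(b). A $\Pi$-stable ideal is stable under the image of $\Phi$.

(b)$\Rightarrow$(c). Let $I$ be a maximal ideal of $B$, so that $B/I=M_n(k)$. If $I=0$, then $z$ acts by the inner automorphism, respectively inner derivation, given by some $\delta\in B$, and $\delta^2$ is a scalar. Rescaling $\delta$, respectively adding a scalar to it, we get $\delta^2=1$, respectively $\delta^2=0$. So $B=\End(V)$ with $z|_V=\delta$.

Suppose $I\ne0$. Consider the homomorphism of algebras in $\cD$
$$\iota:B\to\Hom(\Pi,B/I)=M_n(k)\ot\Pi^*,\qquad \iota(b)(a):=a\cdot b+I .$$
Its kernel is a proper $\Pi$-stable ideal, hence zero. The maps vanishing at $1\in\Pi$ form a simple $B$-bimodule of dimension $n^2$ which contains $\iota(I)$. So $\dim I=n^2$, and $\iota$ is bijective.

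(c)$\Rightarrow$(a). The algebra $\Pi^*$ is Azumaya by Proposition \ref{azumaya}, hence so is $M_n(k)\ot\Pi^*$. Let $B=\End(V)$ and $\delta=z|_V$. Then $\Phi=\Phi_0\circ N$, where $\Phi_0(f\ot g)(h)=fhg$ is bijective and $N$ is as follows. If $p\ne2$, then $N(f\ot g)$ is $f\ot g$ for even $g$ and $f\delta\ot\delta g$ for odd $g$. If $p=2$, then
$$N(f\ot g)=f\ot g+f\delta\ot(z\cdot g)+f\ot\delta(z\cdot g).$$
In both cases $N^2=\id$.
\end{proof}

Restriction $\Rep(K,R_e)\to\cD$ is a symmetric tensor functor. So the last two propositions give
\begin{equation}\label{crit}
(K^J,R_e^J)\ \text{is minimal}\iff B_J\ \text{is simple in }\cD .
\end{equation}
In particular, the minimal part of $A(\cS)$ is $K^J$.

\begin{Proposition}\label{exist}
For every triangular Hopf algebra $(A,R)$ there are a twist $J$ and a Hopf algebra map $\Pi\to A^J$, $z\mapsto e$, such that $R^J=R_e$.
\end{Proposition}

\begin{proof}
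We first find a symmetric tensor functor $\omega:\Rep(A,R)\to\cD$. For $p=0$ this is Deligne's theorem [De]. For $p>0$ we use two results.
\begin{enumerate}
\item[(i)] Every finite symmetric tensor category over $k$ has a symmetric tensor functor to the higher Verlinde category $\Ver_{p^n}$ for some $n$ ([CF, Theorem B], [O]).
\item[(ii)] Apart from $\Vect$ and, for odd $p$, $\sVec$, the only tensor subcategories of $\Ver_{p^n}$ are $\Ver_{p^j}$ and $\Ver_{p^j}^+$, $j\le n$ [BEO, Corollary 4.61].
\end{enumerate}
Let $\omega$ be given by (i), and let $\cE$ be the tensor subcategory of subquotients of the objects $\omega(X)$. Choose $X$ such that all simple objects of $\cE$ occur in $\omega(X)$. Multiplication by $\omega(X)$ on the Grothendieck group of $\cE$ is given by a matrix with positive integer entries, whose Perron eigenvalue is the integer $\dim X$. The corresponding eigenline is therefore rational, and so all Frobenius--Perron dimensions in $\cE$ are rational.

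The generating object $T$ of $\Ver_{p^j}$ has Frobenius--Perron dimension $2\cos(\pi/p^j)$, and $T\ot T\in\Ver^+_{p^j}$. The dimension of $T\ot T$ is irrational for $p^j\ge5$, and that of $T$ is irrational for $p^j=4$. Since $\Ver_2=\Vect$ and $\Ver_3=\sVec$, it follows from (ii) that $\cE\subset\cD$.

The underlying vector space of $\omega(X)$ has dimension $\dim X$, because tensor functors preserve Frobenius--Perron dimensions. An exact functor $\Rep(A)\to\Vect$ is determined up to isomorphism by its dimensions on simple modules. So we may assume that $\omega$ is the identity on underlying spaces. Its tensor structure is then a twist $J$, and the action of $z$ is given by an element $e\in A$. The map $\Pi\to A^J$ is a Hopf algebra map since $\omega$ is monoidal, and $R^J=R_e$ since $\omega$ is symmetric.
\end{proof}

The last preliminary result is the uniqueness of symmetric tensor functors to $\cD$ (cf.\ [De], [EG5]), which we prove directly in the form we need.

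\begin{Proposition}\label{unique}
Let $(K,R_e)$ be triangular, and let $J$ be a twist such that $R_e^J=R_{e'}$ for a Hopf algebra map $\Pi\to K^J$, $z\mapsto e'$. Then $J=(x\ot x)\Delta(x)^{-1}$ for some $x\in K^\times$.
\end{Proposition}

\begin{proof}
The operators $\partial f:=f(\cdot\,e)$ and $\partial'f:=f(e'\,\cdot)$ on $B_J$ commute. They are involutive automorphisms if $p\ne2$, and derivations of square zero if $p=2$. For $y\in K$ we have
\begin{equation}\label{comm}
R_{e'}J\Delta(y)=J_{21}\Delta^{op}(y)R_e .
\end{equation}
We claim that $B_J$ is commutative modulo a nilpotent ideal.

Let $p\ne2$, and grade $B_J$ by $\mathbb Z/2\times\mathbb Z/2$ using $\partial,\partial'$. For $f,h$ of degrees $(a,a'),(b,b')$, identity (\ref{comm}) says that $f*h=(-1)^{ab+a'b'}h*f$. So the elements of degree $(1,0)$ or $(0,1)$ generate a nilpotent ideal with commutative quotient.

Let $p=2$. Then (\ref{comm}) says that
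$$f*h+h*f=\partial h*\partial f+\partial'f*\partial'h .$$
Taking $h=f$ gives $(\partial f)^2=(\partial'f)^2$. The elements $\partial\partial'f$ are thus central of square zero. Modulo them, $\partial f$ and $\partial'f$ are central, and $\partial f+\partial'f$ has square zero. Modulo the elements $\partial f+\partial'f$ as well, the right hand side above vanishes. This proves the claim.

Hence $B_J$ has a character, i.e.\ there is $x\ne0$ in $K$ with $J\Delta(x)=x\ot x$. The map $f\mapsto f(x\,\cdot)$ is then a nonzero $K$-linear algebra map $B_J\to B_{1\ot1}$. It is injective by Proposition \ref{galois}, so $x$ is invertible.
\end{proof}

We can now describe how $A(\cS)$ depends on $\cS$. Let $\cS_1,\cS_2$ be quadruples, with associated data $L_i,K_i,e_i,J_i$ and coproducts $\Delta_i$ on $L_i$. By Proposition \ref{galois}, an isomorphism $\cS_1\to\cS_2$ is the same as a pair $(\gamma,x)$, where $\gamma:L_1\to L_2$ is a Hopf algebra isomorphism with $\gamma(K_1)=K_2$ and $\gamma(e_1)=e_2$, and $x\in K_2^\times$ satisfies
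\begin{equation}\label{gauge}
J_2=(x\ot x)\,\gamma^{\ot2}(J_1)\,\Delta_2(x)^{-1}.
\end{equation}
The corresponding map $B_1\to B_2$ is $f\mapsto f(\gamma^{-1}(x^{-1}\cdot))$. By (\ref{gauge}), $\Ad(x)\circ\gamma$ is an isomorphism of triangular Hopf algebras $A(\cS_1)\to A(\cS_2)$; this is the induced isomorphism of Theorem \ref{main}. Pairs compose by the rule $(\gamma',x')(\gamma,x)=(\gamma'\gamma,x'\gamma'(x))$, so the construction is functorial. In particular, $A(\cS)$ is independent of the choice of $J$ up to a canonical isomorphism.

Theorem \ref{main} thus reduces to the next two propositions.

\begin{Proposition}\label{surj}
Every triangular Hopf algebra $(A,R)$ is isomorphic to some $A(\cS)$.
\end{Proposition}

\begin{Proposition}\label{inj}
Every isomorphism $\varphi:A(\cS_1)\to A(\cS_2)$ is induced by a pair $(\gamma,x)$. The automorphisms of $\cS$ inducing the identity of $A(\cS)$ are exactly the inner ones.
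\end{Proposition}

\begin{proof}[Proof of Proposition \ref{surj}]
Apply Proposition \ref{exist} to the minimal part. We get a twist $J'$ of $A_m$ with $R^{J'}=R_e$ and $e\in A_m$. Put $L:=A^{J'}$, $K:=A_m^{J'}$ and $J:=J'^{-1}$. Then $(L,R_e)$ is triangular, so $(L,K,e)$ comes from a triple $(G,H,e)$. Moreover, $J$ is a twist of $K$, and $K^J=A_m$ is minimal. By (\ref{crit}) and Proposition \ref{galois}, $\cS:=(G,H,B_J,e)$ is a triangular quadruple, and $A(\cS)=(A,R)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inj}]
The map $\varphi$ preserves minimal parts, so $\varphi(K_1)=K_2$ by (\ref{crit}). Use $\varphi$ to identify the algebras $L_1$ and $L_2$. Then $J:=J_2^{-1}J_1$ is a twist of $K_1$ which carries $(\Delta_1,R_{e_1})$ to $(\Delta_2,R_{e_2})$. By Proposition \ref{unique}, $J=(y\ot y)\Delta_1(y)^{-1}$ for some $y\in K_1^\times$. Therefore $\gamma:=\Ad(y)$ is an isomorphism $(L_1,R_{e_1})\to(L_2,R_{e_2})$ with $\gamma(K_1)=K_2$ and $\gamma(e_1)=e_2$. Since $\gamma(y)=y$, we have $\Delta_2(y)=(y\ot y)\Delta_1(y)(y\ot y)^{-1}$. Hence
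$$\gamma^{\ot2}(J_1)=(y\ot y)J_2J(y\ot y)^{-1}=(y\ot y)J_2\Delta_2(y)^{-1}.$$
So the pair $(\gamma,y^{-1})$ satisfies (\ref{gauge}), and it induces $\varphi$.

An automorphism $(\gamma,x)$ of $\cS$ induces the identity exactly when $\gamma=\Ad(x^{-1})$. In that case (\ref{gauge}) reads $\Delta(x)=x\ot x$. So these automorphisms are the pairs $(\Ad(h),h^{-1})$ with $h\in H(k)$, which are the inner ones. Distinct $h$ give distinct pairs. This completes the proof of Theorem \ref{main}.
\end{proof}

\section{Minimal triangular Hopf algebras and the antipode}

We first specialize Theorem \ref{main} to minimal algebras.

\begin{Corollary}\label{minimal}
The Hopf algebra $A(G,H,B,e)$ is minimal if and only if $G=H$. As an algebra in $\cD$, $B$ is $M_n(k)$ if $e$ is trivial, and is $M_n(k)\ot\Pi^*$ or $M_n(k)\ot\End(\Pi)$ otherwise. In particular, a minimal triangular Hopf algebra over any field has dimension $n^2$ or $2n^2$ for some integer $n$.
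\end{Corollary}

\begin{proof}
The first statement follows from (\ref{crit}), and the case of trivial $e$ is clear. If $e$ is nontrivial, then $\Pi\subset K$, so the $K$-module $B\cong K$ is free over $\Pi$ [NZ]. It is immediate that $\End(V)$ is free over $\Pi$ only if $V$ is. Now use Proposition \ref{simple}. The last statement follows by extension of scalars.
\end{proof}

Recall that the Drinfeld element $u$ of a triangular Hopf algebra is grouplike, lies in the minimal part, and satisfies $S^2=\Ad(u)$ [Dr]. In characteristic $0$ one has $u^2=1$ [AEG, EG3].

\begin{Theorem}\label{antipode}
Let $A$ be a finite-dimensional triangular Hopf algebra over a field of characteristic $p>0$. Then the order of $u^2$ is a power of $p$. Hence the order of the antipode divides $4p^a$ for some $a$.
\end{Theorem}

\begin{proof}
We may assume that $k$ is algebraically closed and $A$ is minimal, so that $A=K^J$ comes from a quadruple $(H,H,B,e)$. Let $\Gamma:=H(k)$. The idempotents of $\cO(H):=(kH)^*$ span the Hopf subalgebra $\cO(\Gamma)$, and the blocks of $\cO(H)$ are translates of a local Hopf algebra $\cO(H^\circ)$ in $\cD$. (This is also true for $p=2$: the elements $z\cdot f$ of $\cO(H)$ are central of square zero, so idempotents are central and killed by $z$.) We thus have a Hopf algebra surjection $q:K\to k\Gamma$, which is also a Hopf algebra surjection $A\to\bar A:=(k\Gamma)^{(q\ot q)(J)}$.

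The Hopf algebra $\bar A$ is unimodular, like $k\Gamma$, and it is cosemisimple by [AEGN, Corollary 3.6]. By Drinfeld's formula [Dr], $uS(u)^{-1}=1$ in any quasitriangular Hopf algebra which is unimodular together with its dual. Hence $q(u^2)=1$. So it suffices to derive a contradiction from the existence of a grouplike element $g\in A$ of prime order $\ell\ne p$ with $q(g)=1$.

Let $p=2$. The coinvariants of $q$ form a coideal subalgebra of $A$ of dimension $\dim A/|\Gamma|=|H^\circ|$ [S]. It contains $g$, so it is free over $k\langle g\rangle$ [NZ], and $\ell$ divides $|H^\circ|$. But the bosonization $\cO(H^\circ)\rtimes\Pi$ is a local Hopf algebra. Its dimension is a power of $2$, since its associated graded algebra is a restricted enveloping algebra. This is a contradiction.

From now on $p$ is odd. Let $H_0$ be the even part of $H$, let $P$ be a Sylow $p$-subgroup of $\Gamma$, and let $\Sigma:=k[H_0^\circ\rtimes P]$, a Hopf subalgebra of $K$. Since $|H|/|H_0|$ is a power of $2$ [Mas, Theorem 4.5], $\dim\Sigma$ is the $p$-part of $\dim K$. So $Z:=K\ot_\Sigma k$ has dimension prime to $p$. We compute the trace of $g$ on $Z$ in two ways.

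\medskip
\emph{Step 1: $\tr(g|X)=\dim X$ in $k$ for every $A$-module $X$.}
View $X$ as a representation of $H$, with a homogeneous basis $v_i$. Let $\sigma$ be the cyclic permutation of $X^{\ot p}$, and $N:=1-\sigma$. Then $\sigma$ fixes the tensors $v_i^{\ot p}$ and permutes the other basis tensors freely up to sign. So the Jordan blocks of $N$ have sizes $1$ and $p$, and in the Grothendieck ring
$$[X]^p=[X^{(1)}]+p\,[\mathrm{Im}\,N^{p-1}],\qquad X^{(1)}:=\mathrm{Ker}\,N/\mathrm{Im}\,N^{p-1}.$$
Since $g$ is grouplike, $\tr(g|X)^p=\tr(g|X^{(1)})$. The module $X^{(1)}$ has the same dimension as $X$, and its matrix coefficients are the $p$-th powers of those of $X$. For large $j$, the $p^j$-th powers of the matrix coefficients lie in $\cO(\Gamma)$. So the $j$-th iterate $X^{(j)}$ factors through $q$, and $\tr(g|X)^{p^j}=\dim X$. The claim follows. In particular, $\tr(g|Z)\ne0$.

\medskip
\emph{Step 2: the structure of $B^\Sigma$.}
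By Proposition \ref{simple}, $B$ is a product of one or two factors $B_i\cong M_n(k)$; if there are two, then $e$ exchanges them. The group scheme $H_0^\circ\rtimes P$ has odd order, so it preserves each $B_i$. We claim that each $B_i^\Sigma$ is a matrix algebra.

Write $n=n_pn'$, with $n_p$ a power of $p$ and $n'$ prime to $p$. Then $\dim\Sigma=n_p^2$. Let $W$ be a $B_i\#\Sigma$-module. The algebra $B\#K=\End(B)$ is free of rank $\dim Z$ over $B\#\Sigma$. Inducing $W$ to it, we see that $\dim K$ divides $\dim Z\cdot\dim W$, i.e.\ $n_p^2$ divides $\dim W$. Also $n$ divides $\dim W$, since $W$ is a $B_i$-module. So $n'n_p^2$ divides $\dim W$. As $\dim(B_i\#\Sigma)=(n'n_p^2)^2$, the algebra $B_i\#\Sigma$ is a matrix algebra. Hence so is $B_i^\Sigma=\End_{B_i\#\Sigma}(B_i)^{op}$.

\medskip
\emph{Step 3: the action of $g$ on $B$.}
Let $T$ be the $K$-linear operator $h\mapsto h\leftharpoonup g$ on $B=K^*$. Its restriction to $B^\Sigma=Z^*$ is the transpose of $g|_Z$. Since $A$ is minimal, $\chi:=\rho^{-1}(g)$ is a character of $A$ of order $\ell$. The matrix coefficient of this one-dimensional representation of $H$ is an $\ell$-th root of $1$ in $\cO(H)$, so it lies in $\cO(\Gamma)$. Thus $\chi$ factors through $q$, and $\chi(g)=1$. The braiding of $\chi$ with itself is $(\chi\ot\chi)(R)=\chi(g)$ in $\Rep(A,R)$, and it is $\chi(e)$ in $\Rep(K,R_e)$. Therefore $\chi(e)=1$.

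Now view $\chi$ as an element of $B$. We have $a\chi=\chi(a)\chi$ for $a\in K$. So $\chi$ is even and lies in $B^\Sigma$. It is invertible, since $B*\chi$ is a nonzero $K$-stable left ideal. By (\ref{mc}), the morphisms $m\circ c$ and $m\circ(\id\ot T)$ from $k\chi\ot A^*$ to $A^*$ coincide. Transporting this identity to $\Rep(K,R_e)$, we get $h*\chi=\chi*T(h)$ for all $h\in B$. Thus $T$ is conjugation by $\chi^{-1}$.

\medskip
\emph{Step 4: $\tr(g|Z)=0$.}
The kernel of $\chi|_\Gamma$ is a proper normal subgroup containing $P$. By the Frattini argument, there is $\gamma\in N_\Gamma(P)$ with $\chi(\gamma)\ne1$. Replacing $\gamma$ by $\gamma e$ if necessary, we may assume that $\gamma$ preserves each $B_i$. Then $\gamma$ acts as an automorphism of the matrix algebra $B_i^\Sigma$, and multiplies the component $\chi_i$ of $\chi$ by $\chi(\gamma)\ne1$. So the matrix $\chi_i$ has trace zero, and
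$$\tr(g|Z)=\tr(T|B^\Sigma)=\sum_i\tr(\chi_i^{-1})\,\tr(\chi_i)=0 .$$
This contradicts Step 1.
\end{proof}

\begin{Example}
Let $K$ be the restricted enveloping algebra with primitive generators $t,y$ and relations $[t,y]=y$, $t^p=t$, $y^p=0$. Take the well-known Jordanian twist $J=\sum_{i<p}\binom ti\ot y^i$ (cf.\ [G1]). In $K^J$ the element $g=1+y$ is grouplike, and $\Delta(t)=t\ot g^{-1}+1\ot t$. Hence $S^2=\Ad(g^{-1})$ has order $p$. So the factor $p^a$ in Theorem \ref{antipode} cannot be omitted.

Now let $p=2$. For every $\lambda\in k$, the element $e=\lambda y$ gives a triangular structure $R_e$ on $K$, and
$$R_e^J=1\ot1+t\ot y+y\ot t+yt\ot ty+\lambda^2\,y\ot y .$$
This tensor has rank $4$, so $(K^J,R_e^J)$ is minimal. For $\lambda\ne0$ the element $e$ is not central, so the corresponding $H$ is not an ordinary group scheme.

A Hopf algebra automorphism of $K^J$ fixes $g$, the only nontrivial grouplike element. It preserves the span of $t$ and $y$, which is a space of skew-primitive elements, and the relation $[t,y]=y$. So it sends $t$ to $t+\mu y$ for some $\mu\in k$, and therefore fixes $R_e^J$. We thus get a one-parameter family of pairwise nonisomorphic minimal triangular Hopf algebras of dimension $4$. Over $\mathbb C$, by contrast, there are only finitely many minimal triangular Hopf algebras of each dimension [EG2, EG3].
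\end{Example}

\section{Perfect fields}

We finish by combining Theorem \ref{main} with Galois descent. Let $k_0$ be a perfect field with algebraic closure $k$, and let $\cS=(G,H,B,e)$ be a triangular quadruple over $k$.

Let $\SAut(\cS)$ be the group of pairs of bijections of $kG$ and $B$ which are semilinear with respect to the same element of $\Gal(k/k_0)$ and preserve all the structure. It contains $H(k)$ as a normal subgroup. The quadruple $\cS$ has a model over some finite extension $k_1$ of $k_0$, which gives a homomorphism $s:\Gal(k/k_1)\to\SAut(\cS)$. The homomorphisms given by two models agree on an open subgroup.

\begin{Definition}
A \emph{$k_0$-structure} on $\cS$ is a subgroup $E\subset\SAut(\cS)$ which maps onto $\Gal(k/k_0)$ with kernel $H(k)$, and contains $s(U)$ for some open subgroup $U\subset\Gal(k/k_1)$.
\end{Definition}

\begin{Theorem}\label{perfect}
Isomorphism classes of finite-dimensional triangular Hopf algebras over $k_0$ are in bijection with isomorphism classes of pairs $(\cS,E)$, where $\cS$ is a triangular quadruple over $k$ and $E$ is a $k_0$-structure on $\cS$. The Hopf algebra attached to $(\cS,E)$ is the algebra of invariants $A(\cS)^E$.
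\end{Theorem}

\begin{proof}
The construction of $A(\cS)$ commutes with field automorphisms of $k$. Applying Theorem \ref{main}(2) to $\cS$ and its Galois conjugates, we see that the group of semilinear automorphisms of the triangular Hopf algebra $A(\cS)$ is $\SAut(\cS)/H(k)$. So the subgroups $E$ mapping onto $\Gal(k/k_0)$ with kernel $H(k)$ correspond to the semilinear actions of $\Gal(k/k_0)$ on $A(\cS)$.

Enlarging $k_1$, we may assume that $J$ and the identification $B=B_J$ are defined over $k_1$. Then $s$ induces the action on $A(\cS)$ given by a $k_1$-model. A semilinear action is continuous if and only if it agrees with this one on an open subgroup, i.e.\ if and only if $E$ contains some $s(U)$. By Galois descent, the $k_0$-structures on $\cS$ therefore correspond to the $k_0$-forms of $A(\cS)$.

By Theorem \ref{main}(1), every finite-dimensional triangular Hopf algebra over $k_0$ is such a form. Finally, two forms are isomorphic if and only if some isomorphism $A(\cS_1)\to A(\cS_2)$ intertwines the Galois actions. By Theorem \ref{main}(2), this holds if and only if some isomorphism $\cS_1\to\cS_2$ carries $E_1$ to $E_2$.
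\end{proof}

\end{document}
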